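\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\lies}{\mathrel{\triangleleft}}
\DeclareMathOperator{\fr}{fr}

\title{Constructive Real Closure of an Ordered Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The usual construction of a real closure depends on testing
the sign of each element. Here the closure is constructed with no such
test, and with no choice principle; this solves a problem of Lombardi
and Mahboubi. The closure is universal, its order is cotransitive, and
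it admits every continuous semialgebraic function defined over the
rationals. Given countable choice, a Heyting ordered field with
semidecidable order is also embedded in one whose complexification is
algebraically closed.
\end{abstract}

\noindent{\small MSC: primary 12J15; secondary 03F65, 14P10}

\noindent{\small Keywords: Real closure; Ordered field; Virtual root;
Constructive mathematics}

\section*{Introduction}

By the theorem of Artin and Schreier [AS27], every ordered field has a
real closure. The classical proofs adjoin roots one at a time, and order
each extension by determining the signs of old elements. Constructively,
these signs need not be available, even in the field of real numbers.
One may then be unable to say how many roots a polynomial has, or
whether two of them coincide.

\emph{Background.} For discrete fields, in which signs can be tested,
the real closure was constructed by Lombardi and Roy [LR91]. Lombardi
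and Mahboubi [LM17], [LM24] developed a theory of ordered fields without
a sign test, and defined real closed fields by means of the
\emph{virtual roots} of [GLM98]. They left open the existence of a real
closure in this theory. The obstacle, which appears already for square
roots, is to prove that the enlarged order is still \emph{cotransitive}:
if $x+y>0$, then $x>0$ or $y>0$. More recently, Korovina and Kudinov
[KK26] proved a related theorem of classical computability theory, for
countable fields with a computably enumerable order.

\emph{Results.} A real closure will be constructed for every ordered
field (Theorems \ref{closure} and \ref{universal}). The field is not
assumed to be discrete, countable, or Archimedean. There is a
corresponding closure for Heyting ordered fields, whose equality is
tight (Theorem \ref{heyting}). We also prove a form of quantifier
elimination for real closed fields (Theorem \ref{qe}). Without choice,
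virtual roots cannot be replaced by exact roots of all monic polynomials
of odd degree. With countable choice, such roots can be adjoined to any
Heyting ordered field whose order is semidecidable (Theorem
\ref{exact}).

\emph{Method.} The position of a tuple of field elements, relative to a
given semialgebraic set, is in general unknown. We therefore represent
the tuple by the family of all semialgebraic sets in which it can be
certified to lie. If a union of two \emph{open} sets belongs to this
family, then one of the two sets belongs to it. A new element is a
continuous semialgebraic function applied formally to a tuple. Since
such a function is positive on an open set, cotransitivity follows.

\emph{Real closed rings.} The use of continuous semialgebraic functions
as operations comes from the classical theory of real closed rings, due
to Schwartz [Sc89]; see also [PS02] and [T07]. That theory works with
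the points of the real spectrum. These are not available constructively,
and are not used here.

\emph{Logical setting.} We argue informally, with intuitionistic logic,
in the manner of [B67] and [MRR88]. Choice is used only in Section
\ref{sec-exact}.

\section{Preliminaries}

\begin{defn}\label{field}~

\noindent$\bullet$ An \emph{ordered field} is a commutative ring $K$,
with a relation $x\ge0$, subject to these conditions:

(O1) Squares are $\ge0$. If $x,y\ge0$, then $x+y\ge0$ and $xy\ge0$. If
$x\ge0$ and $-x\ge0$, then $x=0$.

(O2) If $c\ge0$ and $x(x^2+c)\ge0$, then $x\ge0$.

(O3) If $c\ge0$, then $1+c$ is a unit.

(O4) If $x+y$ is a unit, then $x$ is a unit or $y$ is a unit.

(O5) If $x$ is a unit, then $x\ge0$ or $x\le0$.

\noindent$\bullet$ We write $x>0$ when $x\ge0$ and $x$ is a unit.

\noindent$\bullet$ $K$ is a \emph{Heyting} ordered field if
$\neg(1=0)$, and $\neg(x<0)$ implies $x\ge0$.

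\noindent$\bullet$ A \emph{homomorphism} is a ring homomorphism that
preserves $\ge$, and hence $>$. It is an \emph{embedding} if it also
reflects both relations.
\end{defn}

\noindent\emph{Notes for Definition \ref{field}.}

(i) By (O3), $K$ is a $\Q$-algebra. If $s>0$ and $c\ge0$, then
$s+c=s(1+cs\cdot s^{-2})>0$. Cotransitivity follows. Indeed, let
$x+y>0$, and say $x$ is a unit. If $x\ge0$, then $x>0$. If $x\le0$, then
$y=(x+y)+(-x)>0$.

(ii) The non-discrete ordered fields of [LM24] satisfy (O1)--(O5). They
also possess maxima, and the fractions in condition (R1) of Definition
\ref{rc}; neither is assumed here. As in that work, tightness is not
required, and the trivial ring is allowed.

\begin{lem}\label{quotient}
Let $K$ be an ordered field with $\neg(1=0)$, and let $\mathfrak m$ be
the set of non-units. Then $K/\mathfrak m$, with $x\ge0$ now taken to
mean $\neg(x<0)$, is a Heyting ordered field. The quotient map is a
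homomorphism that reflects $>$.
\end{lem}

\begin{proof}
By (O4), $\mathfrak m$ is an ideal, and any unit modulo $\mathfrak m$ is
a unit. If $x>0$ and $m\in\mathfrak m$, cotransitivity applied to
$x=(x+m)+(-m)$ gives $x+m>0$. Thus $>$ is defined on the quotient. The
conditions $x\ge0$ and $x<0$ in $K$ are incompatible, since together
they give $1=0$. So the quotient map preserves $\ge$.

By (O5), we have $\neg\neg(x<0\text{ or }x\in\mathfrak m\text{ or }x>0)$
for each $x$. In the quotient, the conclusions of (O1) and (O2) are
negations. In proving them we may therefore assume trichotomy for the
elements concerned, and they are then evident. For (O3), apply
cotransitivity to $1=(1+c)+(-c)$. Conditions (O4) and (O5) are
inherited. Finally, a unit $x$ with $\neg(x<0)$ is positive in $K$, by
(O5). Thus the strict order of the quotient is the one induced from $K$.
\end{proof}

\noindent The same verification shows that a Heyting ordered field in
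the customary sense, presented by a cotransitive relation $<$ with tight
apartness, is one in the sense of Definition \ref{field}.

\medskip

\emph{Semialgebraic sets.} Let $\A$ denote the discrete field of real
algebraic numbers. Every subset of $\A^n$, and every function on such a
set, will be understood to be semialgebraic, and given by a formula with
rational coefficients. By the Tarski--Seidenberg algorithm, first-order
statements about these objects are decidable. This includes inclusion,
openness and continuity; so over $\A$ we may argue by cases.

We require four known results. Each has an algorithmic proof, and
concerns only finite data over $\Q$.

\medskip

\noindent(S1) \emph{Finiteness theorem} [D82]. Every open set in $\A^n$
has the form $\bigcup_i\bigcap_j\{p_{ij}>0\}$, for finitely many
$p_{ij}\in\Q[X]$. We take all the index sets to be inhabited.

\medskip

\noindent(S2) \emph{Positivstellensatz} [St74]; constructive proofs are
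in [L91] and [CLR01]. The \emph{cone} of $g_1,\dots,g_r\in\Q[X]$
consists of the sums of products of the $g_i$ and of squares. If
$p\in\Q[X]$ is nonnegative on the subset $\{g_1\ge0,\dots,g_r\ge0\}$ of
$\A^n$, then $tp=p^{2m}+s$ for some integer $m\ge0$ and some $s,t$ in
the cone. In particular, if that subset is empty, then $-1$ is in the
cone.

\medskip

\noindent(S3) \emph{\L ojasiewicz inequality} [BCR98, 2.6.2 and 2.6.6],
[So91]. Let $f$ and $g$ be continuous on a closed set $F\subset\A^n$,
with $f=0$ wherever $g=0$. There are integers $N,k\ge1$ such that, with
$c(x)=(2+|x|^2)^k$, we have $|f|\le c$ and $|f|^N\le c\,|g|$ on $F$.

\medskip

For the fourth result, let $P$ be a monic polynomial of degree $d\ge1$,
and let $P_k$ be its derivative of degree $k$. Take unknowns $r_{k,j}$,
for $1\le j\le k\le d$. Writing $x=r_{k,j}$, $\alpha=r_{k-1,j-1}$,
$\beta=r_{k-1,j}$ and $\sigma=(-1)^{k-j}$, impose the conditions
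\[
\alpha\le x\le\beta,\qquad \sigma(x-\alpha)P_k(x)\le0,\qquad
\sigma(\beta-x)P_k(x)\ge0 .
\]
When $j=1$, omit $\alpha\le x$ and replace $x-\alpha$ by $1$. When
$j=k$, treat $\beta$ in the same way. Call this system $V(P)$. Over
$\A$, the function $\sigma P_k$ is strictly increasing between $\alpha$
and $\beta$, and the conditions say that $x$ minimizes $|P_k|$ there.

\medskip

\noindent(S4) \emph{Virtual roots} [GLM98, Sections 1 and 2]. Over $\A$,
the system $V(P)$ has exactly one solution, and this depends
continuously on the coefficients of $P$. Every root of $P$ in $\A$ is
among the \emph{virtual roots} $r_{d,1},\dots,r_{d,d}$.

\medskip

\emph{Brouwerian counterexamples.} The limits of our results will be
marked by deriving nonconstructive principles. Here \emph{LPO} will mean
that each real number is zero or a unit, and \emph{LLPO} that each real
number is $\ge0$ or $\le0$.

\section{Certificates}

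Throughout this section, $K$ is an ordered field.

\begin{defn}
Let $a\in K^n$ and $S\subset\A^n$.

\noindent$\bullet$ A \emph{certificate} for $a$ and $S$ consists of a
tuple $b\in K^m$ and polynomials $g_1,\dots,g_r\in\Q[X,Y]$ such that:

(1) $g_i(a,b)\ge0$ in $K$, for each $i$.

(2) Over $\A$, the inequalities $g_i(x,y)\ge0$ together imply $x\in S$.

\noindent$\bullet$ We write $a\lies S$ if a certificate exists.
\end{defn}

\noindent Equations may occur in a certificate, as pairs of
inequalities.

\begin{lem}\label{rules}~

(a) The sets $S$ with $a\lies S$ include $\A^n$, and are closed under
supersets and finite intersections.

(b) For a polynomial map $\pi$ over $\Q$, we have $\pi(a)\lies T$ if and
only if $a\lies\pi^{-1}(T)$.

(c) If $a\lies S$ and $\varphi$ is a homomorphism, then
$\varphi(a)\lies S$.
\end{lem}

\begin{proof}
For an intersection, join the two certificates, keeping their auxiliary
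variables separate. In (b), a certificate $g(z,y)\ge0$ for $\pi(a)$
yields the certificate $g(\pi(x),y)\ge0$ for $a$. Conversely, let
$g(x,y)\ge0$ be a certificate for $a$, with auxiliary tuple $b$. Adjoin
the equations $z=\pi(x)$. This gives a certificate for $\pi(a)$, with
auxiliary tuple $(a,b)$. The remaining assertions are immediate.
\end{proof}

\noindent Thus, given finitely many assertions $a\lies S$ about various
tuples, we may concatenate the tuples, draw any conclusion valid over
$\A$, and discard the coordinates that no longer occur. This will be
done without comment.

\begin{lem}\label{weak}
For $p\in\Q[X]$, we have $a\lies\{p\ge0\}$ if and only if $p(a)\ge0$.
Hence, if finitely many weak polynomial inequalities imply another over
$\A$, then they do so in $K$.
\end{lem}

\begin{proof}
The inequality $p(a)\ge0$ is its own certificate. Conversely, given a
certificate, (S2) provides an identity $tp=p^{2m}+s$. After
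multiplication by an even power of $p$, we may assume that $m$ is a
power of $3$. Evaluate at $(a,b)$. Then $s,t\ge0$, so
$p(p^{2m}+s)=tp^2\ge0$. Multiply by the square $p^{m-1}$ and apply (O2);
this gives $p^m\ge0$. Repeated use of (O2), with $c=0$, gives $p\ge0$.
\end{proof}

\begin{thm}\label{prime}~

(a) Let $U=\bigcup_i\bigcap_j\{p_{ij}>0\}$. Then $a\lies U$ if and only
if there is an index $i$ such that $p_{ij}(a)>0$ for all $j$.

(b) If $U$ and $U'$ are open and $a\lies U\cup U'$, then $a\lies U$ or
$a\lies U'$.
\end{thm}

\begin{proof}
(a) If $p(a)>0$, then $p(x)\ge0$ and $p(x)y=1$ form a certificate for
$a\lies\{p>0\}$. This proves the sufficiency.

Now let $a\lies U$. By the finite distributive law, which is valid
intuitionistically, it suffices to prove the following: for each
selection of one polynomial $p_i=p_{i,j(i)}$ from every row, some
$p_i(a)$ is positive.

Let $b$ and the polynomials $g_l$ form a certificate. The inequalities
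$g_l\ge0$ and $-p_i\ge0$, taken all together, have no solution over
$\A$. By (S2),
\[
-1=\sum_I s_I\prod_{i\in I}(-p_i),
\]
where $I$ runs through the finite sets of rows, and each $s_I$ is in the
cone of the $g_l$. Evaluate at $(a,b)$. By cotransitivity, some term $t$
of the sum satisfies $t<0$. Since $t$ is a unit, so is each of its
factors. By (O5), for each $i$ in the corresponding set $I$, either
$p_i(a)>0$ or $p_i(a)\le0$. If the first alternative occurs for some
$i$, we are done. Otherwise $t\ge0$, so the unit $t$ is zero. Then
$1=0$, and every element of $K$ is positive.

(b) This follows from (a) and (S1).
\end{proof}

\noindent\emph{Note for Theorem \ref{prime}.} Part (b) does not extend
to closed sets. Each real number $c$ satisfies
$c\lies\{x\le0\}\cup\{x\ge0\}$. By Lemma \ref{weak}, a selection of one
of these two sets yields LLPO.

\section{Virtual roots and continuous functions}

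\begin{defn}\label{rc}~

\noindent$\bullet$ An ordered field $K$ is \emph{real closed} if it
satisfies these conditions:

(R1) If $0\le s\le t$, there exists $z$ with $zt=s^2$ and $0\le z\le s$.

(R2) For each monic $P$ over $K$, of positive degree, the system $V(P)$
has a solution in $K$.

\noindent$\bullet$ Let $f:S\to\A$ be a function, and $a$ a tuple in an
ordered field $K$. An element $y\in K$ is a \emph{value} of $f$ at $a$
if $(a,y)\lies\operatorname{graph}f$.

\noindent$\bullet$ The function $\fr:\A^2\to\A$ is defined by
$\fr(s,t)=\min(|s|,|t|)^2/|t|$ for $t\ne0$, and $\fr(s,0)=0$. It is
continuous, since $0\le\fr(s,t)\le|t|$.

\noindent$\bullet$ $\G$ is the class of functions $\A^n\to\A$ obtained
by composition from the rational polynomials, the virtual roots, and
$\fr$.
\end{defn}

\noindent\emph{Notes for Definition \ref{rc}.}

(i) This is the notion of real closed field in [LM24]. By Lemma
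\ref{weak}, it does not matter which system of weak inequalities is used
to characterize the virtual roots over $\A$.

(ii) Values are unique, by Lemma \ref{weak}; we write $y=f(a)$. By Lemma
\ref{rules}, they are compatible with composition, and are preserved by
homomorphisms. Polynomials have their usual values.

(iii) The second virtual root of $Y^2-t$ is $\sqrt{\max(t,0)}$. Hence
$\G$ contains this function, and also $|t|$, $\max$ and $\min$. If
$c\in\G$ and $c\ge1$, then $1/c=\fr(1,c)\in\G$.

\begin{lem}\label{sections}
Let $T\subset\A^{n+1}$ have projection $D\subset\A^n$. Say that a pair
$(q,u)$ of functions in $\G$ \emph{serves} at $x$ if $q(x)\ne0$ and
$(x,u(x)/q(x))\in T$.

(a) There are finitely many pairs, one of which serves at each point of
$D$.

(b) If $T$ and $D$ are closed, there are closed sets
$\varnothing=E_0\subset\dots\subset E_m=D$ such that, for each $j$, a
single pair serves throughout $E_j\setminus E_{j-1}$.
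\end{lem}

\begin{proof}
(a) Let $T$ be defined by sign conditions on polynomials
$P_i\in\Q[X][Y]$. Consider any polynomial $P=q(X)Y^d+\cdots$, with
$d\ge1$, obtained from some $P_i$ by deleting the terms of degree
greater than $d$. Then $q^{d-1}P(X,Y/q)$ is monic in $Y$, with
coefficients in $\Q[X]$. Pair $q$ with each virtual root $u$ of this
polynomial. By (S4), if $P_i(x,Y)$ is not the zero polynomial, each of
its roots equals $u(x)/q(x)$ for one of these pairs with $q(x)\ne0$.

For fixed $x$, membership of $(x,y)$ in $T$ is constant on each open
interval cut out by these roots. So if $x\in D$, a suitable $y$ is found
among the roots, the means of two roots, the roots increased or
decreased by $1$, and $0$. These are given by finitely many further
quotients of functions in $\G$.

(b) For each pair in (a), take the set $\{q=0\}$, and also the set of
points at which either $q=0$ or the pair serves. Both are closed, since
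$T$ is closed. List all these sets as $C_1,\dots,C_s$. List the subsets
of $\{1,\dots,s\}$ as $I_1,\dots,I_m$, in order of non-increasing size,
and put
\[
E_j=\bigcup_{l\le j}\Bigl(D\cap\bigcap_{i\in I_l}C_i\Bigr).
\]
If $x\in E_j\setminus E_{j-1}$, then $\{i:x\in C_i\}$ contains $I_j$. It
cannot be larger, since it would then occur earlier in the list. Thus
membership in each $C_i$ is constant on $E_j\setminus E_{j-1}$, and a
pair that serves at one point of this set serves at all of them.
\end{proof}

\begin{thm}\label{generation}
Every continuous function $f$ on a closed set $F\subset\A^n$ is the
restriction of a function in $\G$.
\end{thm}

\begin{proof}
Apply Lemma \ref{sections}(b) to the graph of $f$. We show by induction
that $f$ agrees on $E_j$ with a function in $\G$. For $j=0$ there is
nothing to prove.

Write $E=E_{j-1}$ and $E'=E_j$, and let $g\in\G$ agree with $f$ on $E$.
On $E'\setminus E$ we have $q\ne0$ and $qf=u$, with $q,u\in\G$. Express
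the complement of $E$ as in (S1), and put
$h=\sum_i\prod_l\max(p_{il},0)$. Then $h\in\G$, $h\ge0$, and the zero
set of $h$ is $E$. Put
\[
b=hq^2,\qquad v=hq(u-qg).
\]
On $E'$, the function $b$ vanishes exactly at the points of $E$, and
$v=b(f-g)$.

From now on all functions are restricted to $E'$. It suffices to show
that $f_1=\max(f-g,0)$ comes from $\G$, since the same argument applies
to $\max(g-f,0)$. By (S3), there are $N\ge1$ and a polynomial $c\ge1$
with $f_1\le c$ and $f_1^N\le cb$. Put $e=f_1/c$. Then $0\le e\le1$ and
$e^N\le b$.

The function $eb=\max(v,0)/c$ comes from $\G$. Since
$\fr(e^kb,b)=e^{2k}b$, so does $e^Mb$, where $M\ge N$ is a power of $2$.
Now $e^Mb\le b^2$, and $e$ vanishes wherever $b$ does. Therefore
\[
\fr\bigl(\sqrt{e^Mb},\,b\bigr)=e^M .
\]
Repeated square roots give $e$, and multiplication by $c$ gives $f_1$.
\end{proof}

\begin{thm}\label{values}
An ordered field $K$ is real closed if and only if every continuous
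function $\A^n\to\A$ has a value at every $a\in K^n$. In that case,
every continuous function $f:S\to\A$ has a value at every $a$ with
$a\lies S$.
\end{thm}

\begin{proof}
If the values exist, then by Lemma \ref{weak} the value of $\fr$
satisfies (R1), and the values of the $r_{k,j}$ satisfy (R2).

Conversely, let $K$ be real closed. By (S4), a solution of $V(P)$
certifies that its entries $r_{d,j}$ are values of the virtual roots. In
particular, $|t|$ and $m=\min(|s|,|t|)$ exist for $s,t\in K$, and
$0\le m\le|t|$. By (R1), there exists $z$ with $z|t|=m^2$ and
$0\le z\le m$. Over $\A$ these conditions characterize $\fr(s,t)$, so
$\fr$ has values. Hence every function in $\G$ has values.

Now let $f$ be continuous on $S$, and let $b$ and the $g_i$ form a
certificate for $a\lies S$. The function $(x,y)\mapsto f(x)$ is
continuous on the closed set $F=\bigcap_i\{g_i\ge0\}$. By Theorem
\ref{generation}, it agrees on $F$ with some $g\in\G$. Since
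$(a,b)\lies F$, the element $g(a,b)$ is a value of $f$ at $a$.
\end{proof}

\noindent\emph{Notes for Theorem \ref{values}.}

(i) The classical counterpart of this theorem is the equivalence of the
algebraic and the functional descriptions of real closed rings; see
[PS02] and [T07]. The functions generated by virtual roots without $\fr$
are studied in [GLM98].

(ii) Continuity is needed. Suppose that the characteristic function of
$\{0\}$ has a value $y$ at $c\in\R$. Then $y^2=y$, so $y=1$ or $y=0$. By
Lemma \ref{weak} and Theorem \ref{prime}, $c$ is accordingly zero or a
unit. This is LPO.

\section{Quantifiers}

\begin{lem}\label{quant}
Let $K$ be real closed, let $a\in K^n$, and let $W\subset\A^{n+1}$ be
open.

(a) The projection $U$ of $W$ is open, and $a\lies U$ if and only if
$(a,b)\lies W$ for some $b\in K$.

(b) The set $U=\{x:(x,y)\in W\text{ for all }y\in[0,1]\}$ is open, and
$a\lies U$ if and only if $(a,b)\lies W$ for all $b\in K$ with
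$0\le b\le1$.
\end{lem}

\begin{proof}
(a) Openness and the sufficiency are clear. Apply Lemma
\ref{sections}(a) to $W$. The set of points at which a given pair serves
is open, and finitely many of these sets cover $U$. If $a\lies U$, then
Theorem \ref{prime} gives $a\lies U'$ for one such set $U'$. The
corresponding quotient $u/q$ is continuous on $U'$. Take for $b$ its
value at $a$.

(b) The set $T=(\A^n\times[0,1])\setminus W$ is closed. Its projection
$\A^n\setminus U$ is closed, because $[0,1]$ is closed and bounded. The
necessity is clear.

For the sufficiency, apply Lemma \ref{sections}(b) to $T$. We show by
induction that $a\lies\A^n\setminus E_j$. This holds for $j=0$. Assume
it for $j-1$, and let $(q,u)$ serve on $E_j\setminus E_{j-1}$. Then
\[
\A^n\setminus E_{j-1}\subset(\A^n\setminus E_j)\cup\{q\ne0\}.
\]
By Theorem \ref{prime}, either we are done, or $a\lies\{q\ne0\}$. In the
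second case, the function $y=\max(0,\min(1,u/q))$ has a value $b$ at
$a$, and $0\le b\le1$. By hypothesis $(a,b)\lies W$, so
\[
a\lies\{x:q(x)\ne0\text{ and }(x,y(x))\in W\}.
\]
This set is disjoint from $E_j\setminus E_{j-1}$. Hence
$a\lies\A^n\setminus E_j$.
\end{proof}

\begin{defn}
A \emph{positive formula} is one built from inequalities $p>0$, with $p$
a rational polynomial, by conjunction, disjunction, and the quantifiers
$\exists y$ and $\forall y\in[0,1]$.
\end{defn}

\begin{thm}\label{qe}
For every positive formula $\Phi$, there is a positive formula without
quantifiers that is equivalent to $\Phi$ in all real closed fields.
\end{thm}

\begin{proof}
Let $U$ be the set that $\Phi$ defines over $\A$. By induction on
$\Phi$, using Lemma \ref{rules}, Theorem \ref{prime} and Lemma
\ref{quant}, the set $U$ is open, and $\Phi(a)$ holds if and only if
$a\lies U$. Now apply (S1) and Theorem \ref{prime}(a).
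\end{proof}

\noindent\emph{Notes for Theorem \ref{qe}.}

(i) The proof shows that approximate roots exist in any real closed
field $K$. Given $\varepsilon>0$, a monic polynomial of odd degree takes
a value between $-\varepsilon$ and $\varepsilon$. Likewise, a monic
polynomial of positive degree over $K[i]$ takes a value of modulus less
than $\varepsilon$.

(ii) Equations and weak inequalities cannot be treated in this way. Over
$\A$, for each $c$ there exists $y$ with $y^2=1$ and $cy\ge0$. Over
$\R$, this statement is LLPO.

\section{Real closure}

Let $K$ be any ordered field.

\begin{defn}\label{tilde}~

\noindent$\bullet$ The elements of $\widetilde K$ are the symbols
$f[a]$, where $a\in K^n$ and $f:\A^n\to\A$ is continuous.

\noindent$\bullet$ We put $f[a]=g[b]$ if
$(a,b)\lies\{(x,y):f(x)=g(y)\}$, and $f[a]\ge0$ if $a\lies\{f\ge0\}$.

\noindent$\bullet$ The sum and product of $f[a]$ and $g[b]$ are obtained
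by applying $f(x)+g(y)$ and $f(x)g(y)$ to the tuple $(a,b)$.

\noindent$\bullet$ The map $\iota:K\to\widetilde K$ is given by
$\iota(a)=\mathrm{id}[a]$.
\end{defn}

\noindent\emph{Note for Definition \ref{tilde}.} Let $\pi$ be a
coordinate projection. By Lemma \ref{rules}(b), the symbols $f[\pi(a)]$
and $(f\circ\pi)[a]$ are interchangeable in the relations $=$ and $\ge$.
So finitely many elements can always be written over a common tuple $a$.
Then $f[a]=g[a]$ means that $a\lies\{f=g\}$, and the operations are
performed pointwise on the functions. By Lemma \ref{rules}(a), equality
is an equivalence relation, respected by the order and the operations,
and $\widetilde K$ is a commutative ring.

\begin{lem}\label{units}
The element $f[a]$ is a unit if and only if $a\lies\{f\ne0\}$. Hence
$f[a]>0$ if and only if $a\lies\{f>0\}$.
\end{lem}

\begin{proof}
The necessity follows from $\{fh=1\}\subset\{f\ne0\}$. Conversely, let
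$b$ and the $g_i$ form a certificate for $a\lies\{f\ne0\}$. Put
\[
w(x,y)=\sum_i\max(-g_i(x,y),0),\qquad
h(x,y)=\frac{f(x)}{f(x)^2+w(x,y)} .
\]
Where $w=0$ we have $f\ne0$. So the denominator never vanishes, and $h$
is continuous everywhere. Now $(a,b)\lies\{w=0\}\subset\{fh=1\}$. Thus
$h[a,b]$ is an inverse of $f[a]$.
\end{proof}

\begin{thm}\label{closure}
$\widetilde K$ is a real closed ordered field, and $\iota$ is an
embedding.
\end{thm}

\begin{proof}
Write the elements concerned over a common tuple $a$. Conditions (O1)
and (O2) hold pointwise in $\A$, and so hold in $\widetilde K$. For the
others we use Lemma \ref{units}. Condition (O3) follows from
$\{f\ge0\}\subset\{1+f\ne0\}$. Conditions (O4) and (O5) follow from
Theorem \ref{prime}(b), applied to the open coverings
\[
\{f+g\ne0\}\subset\{f\ne0\}\cup\{g\ne0\},\qquad
\{f\ne0\}=\{f>0\}\cup\{f<0\}.
\]
If $0\le f[a]\le g[a]$, then $\fr(f,g)[a]$ satisfies (R1). For (R2),
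compose the continuous functions $r_{k,j}$ with the functions that
represent the coefficients.

The map $\iota$ respects sums, since $(a,b,a+b)\lies\{x+y=z\}$; products
and $1$ are treated similarly. It preserves and reflects $\ge$ by Lemma
\ref{weak}, and $>$ by Lemma \ref{units} and Theorem \ref{prime}(a).
\end{proof}

\begin{thm}\label{universal}
Every homomorphism $\varphi$ from $K$ into a real closed field $L$
extends uniquely to a homomorphism
$\widetilde\varphi:\widetilde K\to L$.
\end{thm}

\begin{proof}
Using Theorem \ref{values}, put
$\widetilde\varphi(f[a])=f(\varphi a)$. If $a\lies\{f\ge0\}$, then
$\varphi a\lies\{f\ge0\}$, so $f(\varphi a)\ge0$ by Lemma \ref{weak}.
Equality is respected for the same reason. Sums and products are
respected because values are compatible with composition. Clearly
$\widetilde\varphi\iota=\varphi$.

Homomorphisms preserve values. So for uniqueness it suffices to show
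that $f[a]$ is the value of $f$ at $\iota a$ in $\widetilde K$. By
Theorems \ref{closure} and \ref{values}, there is a value $y$, with a
certificate given by a tuple $b$ and polynomials $g_i$. Write $\iota a$,
$y$ and $b$ as $\pi[a']$, $h[a']$ and $\beta[a']$, where $\pi$ is a
projection with $\pi(a')=a$. The inequalities $g_i(\iota a,y,b)\ge0$ say
that
\[
a'\lies\bigcap_i\{g_i(\pi,h,\beta)\ge0\}.
\]
By the definition of a certificate, this set is contained in
$\{h=f\circ\pi\}$. Hence $y=f[a]$.
\end{proof}

\noindent We call $\widetilde K$ the \emph{real closure} of $K$. Theorem
\ref{universal} determines it up to a unique isomorphism over $K$.

\begin{cor}\label{maxima}
Suppose that the function $\max$ has values throughout $K^2$, as it does
for the fields of {\rm[LM24]}. If $\varphi$ is an embedding, then so is
$\widetilde\varphi$. If $K$ is a Heyting ordered field, then so is
$\widetilde K$.
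\end{cor}

\begin{proof}
Given $f[a]$, use (S1) to write $\{f<0\}=\{h>0\}$, with
$h=\max_i\min_jp_{ij}$. The function $h$ has a value $y\in K$ at $a$.
Then $f[a]<0$ is equivalent to $y>0$, and $f[a]\ge0$ is equivalent to
$y\le0$. The same equivalences hold between $f(\varphi a)$ and
$\varphi y$. Both assertions follow.
\end{proof}

\noindent In the absence of maxima, tightness is obtained by passing to
a quotient.

\begin{thm}\label{heyting}
Let $K$ be a Heyting ordered field, and put
$\overline K=\widetilde K/\mathfrak m$, as in Lemma \ref{quotient}. Then
$\overline K$ is a real closed Heyting ordered field, in which $K$ is
embedded. Every homomorphism $\varphi$ from $K$ into a real closed
Heyting ordered field $L$ extends uniquely to $\overline K$.
\end{thm}

\begin{proof}
The quotient map is surjective and preserves values. So $\overline K$ is
real closed, by Theorem \ref{values}. The map $K\to\overline K$
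preserves and reflects $>$. It therefore reflects $\ge$, which in both
fields is the negation of $<$.

Suppose that $\widetilde\varphi(f[a])<0$, and write $\{f<0\}$ as in
(S1). By Theorem \ref{prime} in $L$, there is an index $i$ with
$\varphi(p_{ij}(a))>0$ for all $j$. If $\neg(p_{ij}(a)>0)$, then
$p_{ij}(a)\le0$, so $\varphi(p_{ij}(a))\le0$, which is impossible. Thus
$\neg\neg(p_{ij}(a)>0)$ for each of the finitely many $j$, and
consequently $\neg\neg(f[a]<0)$.

It follows that $\neg(f[a]<0)$ implies $\widetilde\varphi(f[a])\ge0$.
Hence $\widetilde\varphi$ vanishes on $\mathfrak m$, and induces a
homomorphism on $\overline K$. Uniqueness follows from Theorem
\ref{universal}.
\end{proof}

\noindent\emph{Notes for Theorems \ref{closure}--\ref{heyting}.}

(i) By (S3), each element of $\widetilde K$ is bounded by an element of
$K$. In particular, the closures of an Archimedean field are
Archimedean.

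(ii) Let $K$ be a nontrivial discrete field. The signs at $a$ of the
polynomials defining $\{f=0\}$ can be tested, so $f[a]$ is zero or a
unit. A monic polynomial $P$ of odd degree $d$ satisfies
$\prod_jP(r_{d,j})=0$, by (S4) and Lemma \ref{weak}; so it has a root in
$\widetilde K$. Thus $\widetilde K$ is real closed in the traditional
sense. By Theorem \ref{universal}, it embeds over $K$ in the closure of
[LR91], and hence coincides with it.

(iii) The theorem of [KK26] is a consequence of the construction. Let
$K$ have a numbering with computable operations and a computably
enumerable relation $<$. The symbols $f[a]$ can be numbered effectively,
and their operations are computable. By Lemma \ref{units} and Theorem
\ref{prime}(a), their order is computably enumerable.

\section{Exact roots}\label{sec-exact}

In this section we assume countable choice.

\begin{defn}~

\noindent$\bullet$ The order of a field is \emph{semidecidable} if for
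each element $x$ there is a binary sequence $(\lambda_n)$ such that
$x>0$ if and only if some $\lambda_n=1$.

\noindent$\bullet$ A sequence $(x_k)$ in a real closed field $R$ is
\emph{Cauchy} if for each $\varepsilon>0$ in $R$ we have
$|x_l-x_m|\le\varepsilon$ for all sufficiently large $l$ and $m$.

\noindent$\bullet$ Let $Q=Z^d+q_{d-1}Z^{d-1}+\cdots$ be a polynomial
over $R[i]$, with $d\ge1$. Its \emph{center} is $z=-q_{d-1}/d$. Writing
$Q(z+Z)=Z^d+\sum_{j\le d-2}c_jZ^j$, we put $\delta(Q)=\sum_j|c_j|^2$.
\end{defn}

\noindent Discrete fields, subfields of $\R$, and the Laurent series
field $\Q((t))$ all have semidecidable order.

\begin{lem}\label{completion}
Let $R$ be a real closed Heyting ordered field with semidecidable order.
Then $R$ embeds in a field $\widehat R$ with the same properties, whose
elements are the Cauchy sequences in $R$, and in which the sequences
tending to $0$ are equal to zero.
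\end{lem}

\begin{proof}
Let $C$ be the set of Cauchy sequences, with the relations $=$ and $\ge$
taken to hold when they hold from some term onward. For continuous
$f:\A^n\to\A$, (S3) gives an inequality
\[
|f(x)-f(y)|^N\le c(x,y)\,|x-y|^2,
\]
which remains valid in $R$. Cauchy sequences are bounded. Hence $f$,
applied termwise, takes Cauchy sequences to Cauchy sequences. So $C$ is
a ring satisfying (O1), (O2), (R1) and (R2).

An element $x\in C$ is a unit if and only if, for some $\varepsilon>0$,
we have $|x_k|\ge\varepsilon$ from some term onward. This gives (O3).
For (O4), let $|x_k+y_k|\ge\varepsilon$ eventually. Choose such an index
$k$, beyond which both sequences vary by at most $\varepsilon/8$. By
cotransitivity, $|x_k|>\varepsilon/4$ or $|y_k|>\varepsilon/4$; so $x$
or $y$ is a unit. For (O5), choose $k$ with $|x_k|\ge\varepsilon$,
beyond which $x$ varies by at most $\varepsilon/2$, and apply (O5) to
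$x_k$.

Put $\widehat R=C/\mathfrak m$. By Lemma \ref{quotient} and Theorem
\ref{values}, this is a real closed Heyting ordered field. The constant
sequences give an embedding of $R$, and a sequence tending to $0$ is a
non-unit.

Finally, let $x\in C$. Choose binary numbers $\lambda_{kn}$ such that
$x_k>0$ if and only if $\lambda_{kn}=1$ for some $n$. Whenever
$\lambda_{kn}=1$, choose an index $\mu(k,n)\ge k$ from which onward $x$
varies by at most $x_k/4$. Then $x>0$ if and only if, for some $k$ and
$n$,
\[
\lambda_{kn}=1\quad\text{and}\quad x_{\mu(k,n)}>x_k/2 .
\]
Indeed, this condition makes the terms eventually at least $x_k/4$.
Conversely, if the terms are eventually at least $\varepsilon>0$, take
$k$ with $x_k\ge\varepsilon$, beyond which they vary by at most
$\varepsilon/4$. A countable disjunction of semidecidable conditions is
semidecidable, so the proof is complete.
\end{proof}

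\begin{lem}\label{split}
Let $R$ be real closed, and let $Q$ be monic of degree $d\ge2$ over
$R[i]$, with $\delta(Q)>0$. Then $Q=Q_1Q_2$, with monic factors of
positive degree. If $Q\in R[Z]$ and $d$ is odd, then $Q_1$ may be taken
in $R[Z]$, and of odd degree.
\end{lem}

\begin{proof}
We identify complex numbers and monic polynomials with tuples of real
coordinates. Over $\A$, let $W_e$ be the set of triples $(Q,w,r)$, with
$r>0$, such that $Q$ has no root on the circle $|Z-w|=r$, and exactly
$e$ roots inside it, counted with multiplicity. By the continuity of
complex roots [BPR06, Chapter 5], $W_e$ is open, and the factors $Q_1$
and $Q_2$ formed from the inner and the outer roots are continuous on
$W_e$.

Over $\A[i]$, a polynomial with $\delta(Q)>0$ has two distinct roots. So
$\{\delta>0\}$ is contained in the projection of
$W_1\cup\dots\cup W_{d-1}$. For the given $Q$, Lemma \ref{quant}(a) and
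Theorem \ref{prime} now provide $w\in R[i]$, $r\in R$, and $e$, with
$0<e<d$ and $(Q,w,r)\lies W_e$. By Theorem \ref{values}, $Q_1$ and $Q_2$
have values there. By Lemma \ref{weak}, $Q=Q_1Q_2$.

In the real case, use only real $Q$ and $w$, and odd $e$. This suffices,
because over $\A$ a polynomial of odd degree has a real root of odd
multiplicity, and this multiplicity is less than $d$ when $\delta(Q)>0$.
\end{proof}

\noindent The next proof waits until a polynomial is seen to have two
distinct roots, and then passes to a factor. For complex numbers, this
device occurs in [BRS00].

\begin{lem}\label{root}
Let $R$ be as in Lemma \ref{completion}. Every monic polynomial of
positive degree over $R[i]$ has a root in $\widehat R[i]$. Every monic
polynomial of odd degree over $R$ has a root in $\widehat R$.
\end{lem}

\begin{proof}
Let $Q$ have degree $d$ and center $z$. Let $w$ be the center of a monic
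factor of $Q$ of positive degree, and let $0\le\varepsilon\le1$. We
first show that
\begin{equation}
\delta(Q)\le(\varepsilon^d/d)^2\quad\text{implies}\quad
|w-z|\le\varepsilon\ \text{ and }\ |Q(w)|\le(2\varepsilon)^d .\tag{$*$}
\end{equation}
Over $\A[i]$, the hypothesis gives $|c_j|\le\varepsilon^{d-j}/d$. Hence
$\sum_j|c_j||u|^j<|u|^d$ whenever $|u|>\varepsilon$, and all roots of
$Q$ are within $\varepsilon$ of $z$. Since $w$ is a mean of roots, $(*)$
follows. For each degree of the factor, this is an implication between
weak polynomial inequalities. By Lemma \ref{weak}, it holds in $R$.

We now construct, by induction on $d$, a Cauchy sequence $(z_k)$ with
$Q(z_k)\to0$, each term of which is the center of a monic factor of $Q$
of positive degree. For $d=1$, take $z_k=z$.

Let $d>1$. Take a non-decreasing binary sequence $(\lambda_n)$ that
attains the value $1$ if and only if $\delta(Q)>0$. For each $n$ with
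$\lambda_n=1$, choose a proper factor of $Q$ by Lemma \ref{split}, and a
sequence $(z^n_k)_k$ for this factor by the induction hypothesis. Put
$z_k=z$ if $\lambda_k=0$. Otherwise put $z_k=z^n_k$, where $n$ is least
with $\lambda_n=1$. Each term is the center of a factor of $Q$.

Let $0<\varepsilon\le1$. By cotransitivity, either $\delta(Q)>0$ or
$\delta(Q)<(\varepsilon^d/d)^2$. In the first case, $(z_k)$ eventually
agrees with one of the sequences $(z^n_k)$. It is then Cauchy, and
$Q(z_k)\to0$ because the complementary factor remains bounded. In the
second case, $(*)$ gives $|z_l-z_m|\le2\varepsilon$ and
$|Q(z_l)|\le2^d\varepsilon$ for all $l$ and $m$. So in both cases these
two bounds hold eventually, as required.

The sequence $(z_k)$ is a root of $Q$ in $\widehat R[i]$. For real $Q$
of odd degree, use only real factors of odd degree; their centers lie in
$R$.
\end{proof}

\begin{thm}\label{exact}
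Assume countable choice. Every Heyting ordered field $K$ with
semidecidable order embeds in a real closed Heyting ordered field $L$
such that:

(a) Every element $x\ge0$ of $L$ is a square.

(b) Every monic polynomial of odd degree over $L$ has a root in $L$.

(c) Every monic polynomial of positive degree over $L[i]$ has a root in
$L[i]$.
\end{thm}

\begin{proof}
By Lemma \ref{units} and Theorem \ref{prime}(a), the condition $f[a]>0$
is a finite disjunction of finite conjunctions of strict inequalities in
$K$. So the order of $\overline K$ is semidecidable. Put
$R_0=\overline K$ and $R_{n+1}=\widehat{R_n}$, and let $L$ be the union
of this chain of embeddings. Any finitely many elements of $L$ lie in
some $R_n$. Hence $L$ is a real closed Heyting ordered field, and (a)
holds. Lemma \ref{root} gives (b) and (c).
\end{proof}

\noindent\emph{Notes for Theorem \ref{exact}.}

(i) Condition (b) cannot be added to the choice-free Theorem
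\ref{heyting}. Let $\R$ be the field of Dedekind reals, and suppose that
$P=Z^3+aZ+b$, with $a,b\in\R$, has a root $x$ in a Heyting ordered field
containing $\R$. By Lemma \ref{weak}, $x$ lies between two integers.
Cotransitivity locates $x$ among the rationals, and so determines a real
number $x_0$ with $-1/n\le x-x_0\le1/n$ for all $n$. Then $P(x_0)=0$.
However, in the sheaf model over the plane, with $a$ and $b$ the
coordinate functions, $P$ has no real root near the origin, since no
root depends continuously on $(a,b)$ there; see [FH79].

(ii) We do not determine here whether semidecidability can be omitted
from Theorem \ref{exact} when countable choice is retained.

\section*{References}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

[AS27] E. Artin and O. Schreier, Algebraische Konstruktion reeller
K\"orper, Abh. Math. Sem. Univ. Hamburg 5 (1927), 85--99.

[BPR06] S. Basu, R. Pollack and M.-F. Roy, \emph{Algorithms in Real
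Algebraic Geometry,} second edition. Springer, Berlin, 2006.

[B67] E. Bishop, \emph{Foundations of Constructive Analysis.}
McGraw-Hill, New York, 1967.

[BCR98] J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic
Geometry.} Springer, Berlin, 1998.

[BRS00] D. Bridges, F. Richman and P. Schuster, A weak countable choice
principle, Proc. Amer. Math. Soc. 128 (2000), 2749--2752.

[CLR01] M. Coste, H. Lombardi and M.-F. Roy, Dynamical method in
algebra: effective Nullstellens\"atze, Ann. Pure Appl. Logic 111 (2001),
203--256.

[D82] C. N. Delzell, A finiteness theorem for open semi-algebraic sets,
with applications to Hilbert's 17th problem, in \emph{Ordered Fields and
Real Algebraic Geometry,} Contemp. Math. 8, Amer. Math. Soc., 1982,
79--97.

[FH79] M. P. Fourman and J. M. E. Hyland, Sheaf models for analysis, in
\emph{Applications of Sheaves,} Lecture Notes in Math. 753, Springer,
1979, 280--301.

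[GLM98] L. Gonz\'alez-Vega, H. Lombardi and L. Mah\'e, Virtual roots of
real polynomials, J. Pure Appl. Algebra 124 (1998), 147--166; corrected
version, arXiv:1712.01952.

[KK26] M. Korovina and O. Kudinov, Order positive fields II,
arXiv:2601.00049.

[L91] H. Lombardi, Effective real Nullstellensatz and variants, in
\emph{Effective Methods in Algebraic Geometry,} Progr. Math. 94,
Birkh\"auser, 1991, 263--288.

[LM17] H. Lombardi and A. Mahboubi, Th\'eories g\'eom\'etriques pour
l'alg\`ebre des nombres r\'eels, in \emph{Ordered Algebraic Structures
and Related Topics,} Contemp. Math. 697, Amer. Math. Soc., 2017,
239--264.

[LM24] ------, Geometric theories for real number algebra without sign
test or dependent choice axiom, arXiv:2408.10290.

[LR91] H. Lombardi and M.-F. Roy, Elementary constructive theory of
ordered fields, in \emph{Effective Methods in Algebraic Geometry,}
Progr. Math. 94, Birkh\"auser, 1991, 249--262.

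[MRR88] R. Mines, F. Richman and W. Ruitenburg, \emph{A Course in
Constructive Algebra.} Springer, New York, 1988.

[PS02] A. Prestel and N. Schwartz, Model theory of real closed rings, in
\emph{Valuation Theory and Its Applications,} Vol. I, Fields Inst.
Commun. 32, Amer. Math. Soc., 2002, 261--290.

[Sc89] N. Schwartz, \emph{The Basic Theory of Real Closed Spaces.} Mem.
Amer. Math. Soc. 77 (1989), no. 397.

[So91] P. Solern\'o, Effective \L ojasiewicz inequalities in
semialgebraic geometry, Appl. Algebra Engrg. Comm. Comput. 2 (1991),
1--14.

[St74] G. Stengle, A Nullstellensatz and a Positivstellensatz in
semialgebraic geometry, Math. Ann. 207 (1974), 87--97.

[T07] M. Tressl, Super real closed rings, Fund. Math. 194 (2007),
121--177.

\endgroup

\end{document}
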